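\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\X}[1]{\mathcal{X}_{#1,0}}
\newcommand{\A}[1]{\mathfrak{A}_{#1}}
\newcommand{\Es}{\mathcal{E}_\sigma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[The fractional Cahn-Hilliard system]
{An elementary proof of well-posedness and singular limits
for the fractional Cahn-Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Akagi, Schimperna and Segatti on
existence, uniqueness and energy dissipation for the fractional Cahn-Hilliard
system with solid Dirichlet conditions. It uses Peano's theorem, the compact
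Sobolev embedding and one convexity inequality, and it gives the energy
equality for all orders of the two fractional Laplacians. The same tools yield
their porous medium, fast-diffusion and Allen-Cahn limits. The fast-diffusion
limit is also obtained for the unmodified energy, a case that they left open.
\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded open set $\Omega\subset\RN$ and two orders $s,\sigma\in(0,1)$.
This note concerns the fractional Cahn-Hilliard problem
\begin{equation}\label{CH}
\begin{aligned}
 &\partial_t u+(-\Delta)^s w=0 &&\text{in }\Omega\times(0,\infty),\\
 &w=(-\Delta)^\sigma u+\beta(u)-\lambda u &&\text{in }\Omega\times(0,\infty),\\
 &u(\cdot,0)=u_0 &&\text{in }\Omega,\\
 &u=w=0 &&\text{in }(\RN\setminus\Omega)\times(0,\infty),
\end{aligned}
\end{equation}
where $\beta(v)=|v|^{p-1}\sign v$, $1<p<\infty$ and $\lambda\ge0$. The model
value is $\lambda=1$. The potential $\frac1p|v|^p-\frac12v^2$ is then a double
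well if $p>2$, and is unbounded from below if $p<2$.

The problem was introduced by Akagi, Schimperna and Segatti. Their main theorem
\cite[Theorem~1]{ASS} provides a unique weak solution, an $L^2$-bound for
$\beta(u)$, and an energy inequality, which is an equality if $\sigma\ge s$.
They construct the solution by time discretization, the Aubin-Lions-Simon lemma
and Minty's trick. They then use a Yosida approximation for the bound on
$\beta(u)$, a restarting argument for the energy inequality, and a chain rule in
a Hilbert triple for the equality. Their Theorems~2--4 identify the limits
$\sigma\searrow0$ and $s\searrow0$.

Later work has widened the class of operators and potentials. The constructions
in \cite{CGS,DGL} combine time discretization with a regularization of the
potential. In \cite{ASS2}, the energy equality for all $s,\sigma$ is derived
from an additional smoothing estimate, for dissipative $C^1$ nonlinearities;
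this covers $p>2$. The recent paper \cite{BGS}, on spectral operators, proves it
by a chain rule that requires the analogue of $u\in L^2(0,T;H^s)$. One can also
reduce \eqref{CH} to the theory of subdifferential flows in \cite{Br} (see
\cite{KNP} for the classical equation). This would give the energy equality too,
but it moves the work into the generation theorem for maximal monotone
operators, its Lipschitz perturbation and the nonsmooth chain rule.

\smallskip
The proof below uses none of these tools. We eliminate $w$ at the outset and do
all calculus in time in the dual space $\X s'$. This has three effects.
\begin{itemize}
\item A Galerkin scheme works with \emph{arbitrary} subspaces of the energy
 space. No eigenfunctions, projection bounds or regularizations are needed, and
 the initial datum is not approximated.
\item The limit can be taken at each fixed time, because the derivative of the
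 energy is weakly sequentially continuous. Dominated convergence then replaces
 both space-time compactness and Minty's trick.
\item The energy equality follows by averaging in time the inequality that gives
 uniqueness. We never need $u(t)\in H^s$, so $\sigma<s$ is not a special case,
 and no separate proof of an energy inequality or of right-continuity is needed.
\end{itemize}
We also reprove the three singular limits. Here the key is Lemma~\ref{L:ineq}.
It shows that, for $\lambda=1$, the energy is convex up to
$O(\sigma)\|\cdot\|_{\X s'}^2$. Thus one argument covers both the porous medium
and the fast-diffusion range. It also settles the fast-diffusion limit for
$\lambda=1$, which is posed as an open question at the end of
\cite[Section~3]{ASS}.

\smallskip
Several ingredients are borrowed. The uniqueness estimate in $\X s'$, and testing
with a monotone Lipschitz function of $u$, are taken from \cite{ASS}. Galerkin's
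method for gradient systems is classical \cite{Li,CF}, and a Fourier-Galerkin
scheme for a periodic fractional Cahn-Hilliard equation appears in \cite{AM}.
Trapping difference quotients of an energy between two tangent inequalities is a
familiar way to prove chain rules; compare \cite[Lemme~3.3]{Br} and \cite{AL}.
Lemma~\ref{L:ineq} refines the pointwise Fourier bound used in
\cite[Proposition~2.2]{ASS} by means of the symbol $\log|\xi|^2$, whose role at
small orders is known \cite{FJW}. Passing to the limit through uniform
semiconvexity is likewise a known principle, applied to fractional heat flows in
\cite{CDKNP}.

\smallskip
Section~\ref{S:pre} contains the setting and two lemmas, and
Section~\ref{S:main} the statements. The main theorem is proved in
Section~\ref{S:eu}, and the limits in Section~\ref{S:lim}.

\section{Notations and Preliminaries}\label{S:pre}

\subsection{The functional framework}
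Functions on $\Omega$ are extended by zero to $\RN$. We write
$H_0=L^2(\Omega)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and
$\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For $r\in(0,1)$, let $\X r$ consist
of the functions in $H^r(\RN)$ that vanish a.e.\ outside $\Omega$. Define
$\A r:\X r\to\X r'$ by
\begin{equation}\label{form}
 \langle\A r v,z\rangle
 =\frac{C(r)}2\iint_{\mathbb R^{2N}}
  \frac{(v(x)-v(y))(z(x)-z(y))}{|x-y|^{N+2r}}\dd x\dd y
 =\int_{\RN}|\xi|^{2r}\,\hat v\,\overline{\hat z}\dd\xi,
\end{equation}
where $\hat v$ is the unitary Fourier transform and $C(r)>0$ is the usual
constant. Put
\[
 \|v\|_{\X r}^2=\langle\A r v,v\rangle,\qquad
 \lambda_1(r)=\inf\{\|v\|_{\X r}^2: v\in\X r,\ \|v\|=1\}.
\]
We use the fractional Poincar\'e and Rellich theorems in the following form (see
\cite[Sections~6--7]{DPV}, applied on a ball containing $\Omega$). One has
$\lambda_1(r)>0$, so that $\X r$ is a Hilbert space with Riesz isomorphism
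$\A r$, and
\begin{equation}\label{rellich}
 \X r\hookrightarrow L^m(\Omega)\ \text{ compactly if }\ 1\le m<\infty
 \ \text{ and }\ \frac1m>\frac12-\frac rN.
\end{equation}
The main theorem needs only $m=2$. We also recall two facts about
$L^m(\Omega)$, $1<m<\infty$. A bounded sequence that converges in measure
converges weakly. A weakly convergent sequence whose norms converge to the norm
of the limit converges strongly.

Since $\X s$ is dense in $H_0$, the scalar product of $H_0$ defines an injection
$H_0\hookrightarrow\X s'$. We denote by $(\cdot,\cdot)_*$ and $\|\cdot\|_*$ the
scalar product and the norm of $\X s'$. Then
\begin{equation}\label{riesz}
 (\A s w,v)_*=(w,v),\qquad \|\A s w\|_*=\|w\|_{\X s}
 \qquad\text{for } w\in\X s,\ v\in H_0.
\end{equation}

\subsection{An inequality uniform in the orders}

\begin{lemma}\label{L:ineq}
For each $M\ge0$ there is $K=K(M,\Omega)$ such that
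\[
 (1+M\sigma)\|v\|^2\le\|v\|_{\X\sigma}^2+K\sigma\|v\|_*^2
 \qquad\text{for all } s,\sigma\in(0,1),\ v\in\X\sigma.
\]
\end{lemma}

\begin{proof}
The function $\rho(\xi)=(M+1-\log|\xi|^2)_+$ is integrable and supported in a
ball $B$. As $e^a\ge1+a$, we have
\[
 |\xi|^{2\sigma}\ge1+\sigma\log|\xi|^2\ge1+(M+1)\sigma-\sigma\rho(\xi).
\]
So it suffices to show that $\int\rho|\hat v|^2\le\|v\|^2+K\|v\|_*^2$. Choose
$\chi\in C_c^\infty(\Omega)$ with
$2\|\rho\|_{L^1}\|1-\chi\|_{L^2(\Omega)}^2\le1$, and split $1=(1-\chi)+\chi$ in
the Fourier integral. Since $\|\cdot\|_{\X s}\le\|\cdot\|_{H^1}$ on
$C_c^\infty(\Omega)$,
\[
 |\hat v(\xi)|\le\|1-\chi\|_{L^2(\Omega)}\|v\|
   +\|\chi e^{-ix\cdot\xi}\|_{H^1}\|v\|_*.
\]
Squaring and integrating against $\rho$ gives the claim, with
$K=2\|\rho\|_{L^1}\sup_{\xi\in B}\|\chi e^{-ix\cdot\xi}\|_{H^1}^2$.
\end{proof}

\subsection{The energy}
The energy space $\Es=\X\sigma\cap L^p(\Omega)$ carries the sum of the two
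norms. It is separable and reflexive, being isomorphic to a closed subspace of
$\X\sigma\times L^p(\Omega)$. The energy
\[
 \E(v)=\tfrac12\q(v)+\tfrac1p\|v\|_p^p,\qquad
 \q(v)=\|v\|_{\X\sigma}^2-\lambda\|v\|^2,
\]
is of class $C^1$ on $\Es$, with $\E'(v)=\A\sigma v+\beta(v)-\lambda v$. Both
$\E$ and $\E'$ are bounded on bounded sets. Lemma~\ref{L:ineq}, with
$1+M\sigma\ge2\lambda$, gives a constant
$\Lambda=\Lambda(\sigma,\lambda,\Omega)\ge0$ such that
\begin{equation}\label{coer}
 \q(v)\ge\tfrac12\|v\|_{\X\sigma}^2-\Lambda\|v\|_*^2.
\end{equation}
This Ehrling-type inequality is all that the main theorem needs from the lemma.
As $\q$ is quadratic and $\|\cdot\|_p^p$ is convex, we obtain the
\emph{tangent inequality}
\begin{equation}\label{tan}
 \E(z)\ge\E(v)+\langle\E'(v),z-v\rangle-\tfrac\Lambda2\|z-v\|_*^2
 \qquad\text{for all } v,z\in\Es.
\end{equation}

\begin{lemma}\label{L:weak}
Let $\{v_n\}$ be bounded in $\Es$, and let $v_n\wto v$ in $\X s'$. Then
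$v\in\Es$ and
\begin{gather*}
 v_n\wto v\ \text{ in }\Es,\qquad v_n\to v\ \text{ in }H_0,\\
 \E'(v_n)\wto\E'(v)\ \text{ in }\Es',\qquad \E(v)\le\liminf_n\E(v_n).
\end{gather*}
\end{lemma}

\begin{proof}
The space $\Es$ is reflexive and injects continuously into $\X s'$, so
$v_n\wto v$ in $\Es$. By \eqref{rellich}, $v_n\to v$ in $H_0$. Hence
$\beta(v_n)$, which is bounded in $L^{p'}(\Omega)$, converges to $\beta(v)$ in
measure, and so weakly in $L^{p'}(\Omega)$. The other terms of $\E'$ are linear
and bounded. The last claim follows from the weak lower semicontinuity of norms
and from $\|v_n\|\to\|v\|$.
\end{proof}

\section{Assumptions and statement of main results}\label{S:main}

Throughout, $s,\sigma\in(0,1)$, $p\in(1,\infty)$ and $\lambda\ge0$. No regularity
of $\partial\Omega$ is assumed. The notion of solution is that of
\cite[Definition~3.1]{ASS}, and $C_w$ denotes weak continuity.

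\begin{defi}\label{D:sol}
A pair $(u,w)$ is a weak solution of \eqref{CH} if $u(0)=u_0$ and, for each
$T>0$,
\[
 u\in C_w([0,T];\Es)\cap C([0,T];H_0)\cap W^{1,2}(0,T;\X s'),
 \qquad w\in L^2(0,T;\X s),
\]
and, a.e.\ in $(0,T)$,
\begin{equation}\label{weak}
 \partial_tu+\A s w=0\ \text{ in }\X s',\qquad
 w=\A\sigma u+\beta(u)-\lambda u\ \text{ in }\Es'.
\end{equation}
\end{defi}

\begin{theorem}\label{T:eu}
For each $u_0\in\Es$, problem \eqref{CH} has exactly one weak solution $(u,w)$.
For every $T>0$ one has $u\in C([0,T];\Es)$ and $\beta(u)\in L^2(0,T;H_0)$, and
$\E(u(\cdot))$ is absolutely continuous on $[0,T]$. Moreover, for a.e.\ $t>0$,
\begin{gather}
 \frac{\mathrm d}{\mathrm dt}\E(u(t))+\|w(t)\|_{\X s}^2=0,\label{EE}\\
 \|\beta(u(t))\|\le\|w(t)+\lambda u(t)\|.\label{beta}
\end{gather}
\end{theorem}

For $\lambda=1$, \eqref{beta} gives $\|\beta(u)\|^2\le2(\|w\|^2+\|u\|^2)$. Thus
Theorem~\ref{T:eu} contains \cite[Theorem~1]{ASS}, and the conclusions stated
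there for $\sigma\ge s$ hold for all orders.

In the next two statements $T>0$ is arbitrary. A diagonal argument makes the
subsequences independent of $T$.

\begin{theorem}[porous medium and fast-diffusion limits]\label{T:pm}
Fix $s$ and $p>\max\{1,\frac{2N}{N+2s}\}$. Let $\sigma_k\searrow0$ and
$\mu_k\in\{1,\lambda_1(\sigma_k)\}$, and let $\E_k$ be the energy with
$(\sigma,\lambda)=(\sigma_k,\mu_k)$. Let $(u_k,w_k)$ be the corresponding weak
solutions, with data $u_{0,k}\in\mathcal E_{\sigma_k}$ such that
\[
 \sup_k\E_k(u_{0,k})<\infty,\qquad u_{0,k}\to u_0\ \text{ in }\X s'.
\]
Then, along a subsequence,
\begin{align*}
 u_k&\to u&&\text{weakly star in }L^\infty(0,T;L^p(\Omega)),
   \text{ weakly in }W^{1,2}(0,T;\X s'),\\
 u_k&\to u&&\text{strongly in }L^p(0,T;L^p(\Omega))\cap C([0,T];\X s'),\\
 w_k&\to w&&\text{weakly in }L^2(0,T;\X s).
\end{align*}
The limit satisfies $u\in C_w([0,T];L^p(\Omega))$, $u(0)=u_0$, $w=\beta(u)$ and
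\[
 \partial_tu+\A s\beta(u)=0\ \text{ in }\X s',\quad\text{a.e.\ in }(0,T).
\]
\end{theorem}

The case $p>2$, $\mu_k=1$ is \cite[Theorem~2]{ASS}, and the case $p<2$,
$\mu_k=\lambda_1(\sigma_k)$ is \cite[Theorem~3]{ASS}. The case $p<2$, $\mu_k=1$
is the one left open there. The last statement is \cite[Theorem~4]{ASS}.

\begin{theorem}[Allen-Cahn limit]\label{T:ac}
Fix $\sigma$, $p$ and $\lambda=1$, and let $s_k\searrow0$. Let $(u_k,w_k)$ be the
weak solutions for $s=s_k$, with data $u_{0,k}\in\Es$ such that
\[
 \sup_k\big(\E(u_{0,k})+\|u_{0,k}\|_{\X{s_k}'}^2\big)<\infty,\qquad
 u_{0,k}\to u_0\ \text{ in }H_0.
\]
Then, along a subsequence,
\begin{align*}
 u_k&\to u&&\text{weakly star in }L^\infty(0,T;\Es),
   \text{ weakly in }W^{1,2}(0,T;\Es'),\\
 u_k&\to u&&\text{strongly in }C([0,T];H_0),\\
 w_k&\to w&&\text{weakly in }L^2(0,T;H_0),\\
 \A{s_k}w_k&\to w&&\text{weakly in }L^2(0,T;\Es').
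\end{align*}
The limit satisfies $u\in C_w([0,T];\Es)$, $u(0)=u_0$ and
\[
 -\partial_tu=w=\A\sigma u+\beta(u)-u\ \text{ in }\Es',
 \quad\text{a.e.\ in }(0,T).
\]
\end{theorem}

\section{Existence and uniqueness}\label{S:eu}

We prove Theorem~\ref{T:eu}, writing $u'$ for $\partial_tu$. The first equation
in \eqref{weak} says that $w=-\A s^{-1}u'$. By \eqref{riesz} we then have
$\|w\|_{\X s}=\|u'\|_*$, and the second equation is equivalent to
\begin{equation}\label{G}
 (u'(t),v)_*+\langle\E'(u(t)),v\rangle=0\qquad\text{for all }v\in\Es.
\end{equation}
So we look for $u$ as in Definition~\ref{D:sol} that satisfies \eqref{G} for
a.e.\ $t$.

\subsection{Uniqueness of solution}
Adding \eqref{tan} to the same inequality with $v$ and $z$ exchanged gives
\begin{equation}\label{mono}
 \langle\E'(v)-\E'(z),v-z\rangle\ge-\Lambda\|v-z\|_*^2.
\end{equation}
Let $u,\tilde u$ be two solutions on $[0,T]$. Testing the difference of their
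equations with $u-\tilde u$ yields
$\frac{\mathrm d}{\mathrm dt}\|u-\tilde u\|_*^2\le2\Lambda\|u-\tilde u\|_*^2$.
Hence
\begin{equation}\label{contr}
 \|u(t)-\tilde u(t)\|_*\le e^{\Lambda t}\|u(0)-\tilde u(0)\|_*.
\end{equation}
So $u$, and with it $w$, is unique. In particular, it is enough to construct a
solution on each bounded interval $[0,T]$.

\subsection{Approximation and a priori estimate}
Choose finite-dimensional subspaces $F_1\subset F_2\subset\cdots$ of $\Es$ with
dense union and with $u_0\in F_1$. Since $(\cdot,\cdot)_*$ is a scalar product on
$F_n$, the problem
\begin{equation}\label{Gn}
 (u_n',v)_*+\langle\E'(u_n),v\rangle=0\quad\text{for all }v\in F_n,
 \qquad u_n(0)=u_0,
\end{equation}
is an ordinary differential equation in $F_n$ with a continuous vector field. By
Peano's theorem it has a maximal $C^1$ solution. The choice $v=u_n$, together
with \eqref{mono} for $z=0$, gives $\|u_n(t)\|_*\le e^{\Lambda t}\|u_0\|_*$. The
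choice $v=u_n'$ gives $\int_0^t\|u_n'\|_*^2+\E(u_n(t))=\E(u_0)$. By \eqref{coer},
\begin{equation}\label{est}
 \int_0^t\|u_n'\|_*^2\dd\tau+\frac14\|u_n(t)\|_{\X\sigma}^2
 +\frac1p\|u_n(t)\|_p^p
 \le\E(u_0)+\frac\Lambda2e^{2\Lambda t}\|u_0\|_*^2.
\end{equation}
In particular, $u_n$ exists for all $t\ge0$.

\subsection{Convergence as $n\to\infty$}
By \eqref{est}, a subsequence of $u_n$ converges weakly in $W^{1,2}(0,T;\X s')$
to some $u$. Evaluation at a time $t$ is a bounded linear map on this space, so
$u_n(t)\wto u(t)$ in $\X s'$ for \emph{every} $t\in[0,T]$. In particular
$u(0)=u_0$. By \eqref{est} and Lemma~\ref{L:weak}, $u$ is bounded in $\Es$ on
$[0,T]$, and $\E'(u_n(t))\wto\E'(u(t))$ for every $t$. Integrate \eqref{Gn} in
time and use dominated convergence to get
\begin{equation}\label{Gint}
 (u(t)-u_0,v)_*+\int_0^t\langle\E'(u(\tau)),v\rangle\dd\tau=0
 \qquad\text{for } t\in[0,T],\ v\in\textstyle\bigcup_nF_n.
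\end{equation}
Since $u$ is continuous in $\X s'$, Lemma~\ref{L:weak} also shows that
$u\in C_w([0,T];\Es)\cap C([0,T];H_0)$ and that the integrand in \eqref{Gint} is
continuous. We may therefore differentiate \eqref{Gint} at each $t$ where $u$ is
differentiable in $\X s'$, that is, almost everywhere. By density, \eqref{G}
holds at these times. This proves existence.

\subsection{Energy equality}
Put $e(t)=\E(u(t))$ for $t\ge0$. This function is locally bounded, and it is
lower semicontinuous by Lemma~\ref{L:weak}. By \eqref{tan} and \eqref{G}, for
a.e.\ $\tau$ and \emph{every} $t$,
\begin{equation}\label{two}
 e(\tau)-e(t)\le(u'(\tau),u(t)-u(\tau))_*+\tfrac\Lambda2\|u(t)-u(\tau)\|_*^2.
\end{equation}
For $h>0$, consider the locally Lipschitz functions
$e_h(t)=\frac1h\int_t^{t+h}e(\tau)\dd\tau$.

First, $e_h(t)\to e(t)$ as $h\searrow0$, for every $t\ge0$. Indeed,
$\liminf e_h(t)\ge e(t)$ by lower semicontinuity. For the reverse bound, average
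\eqref{two} over $\tau\in(t,t+h)$, where
$\|u(t)-u(\tau)\|_*\le\int_t^{t+h}\|u'\|_*$. This gives
\[
 e_h(t)-e(t)\le\Big(\frac1h+\frac\Lambda2\Big)
   \Big(\int_t^{t+h}\|u'\|_*\Big)^2
 \le\Big(1+\frac{\Lambda h}2\Big)\int_t^{t+h}\|u'\|_*^2\longrightarrow0.
\]

Second, $e_h'\to-\|u'\|_*^2$ in $L^1(0,T)$. Indeed, $e_h'(t)=(e(t+h)-e(t))/h$
a.e. Set $d_h(t)=(u(t+h)-u(t))/h$, and apply \eqref{two} to the times $t$ and
$t+h$ in both orders. For a.e.\ $t$,
\[
 -(u'(t),d_h(t))_*-\tfrac{\Lambda h}2\|d_h(t)\|_*^2
 \le e_h'(t)\le
 -(u'(t+h),d_h(t))_*+\tfrac{\Lambda h}2\|d_h(t)\|_*^2.
\]
Translations are continuous in $L^2$, so both $u'(\cdot+h)$ and
$d_h=\int_0^1u'(\cdot+\theta h)\dd\theta$ tend to $u'$ in $L^2(0,T;\X s')$. Hence
both bounds tend to $-\|u'\|_*^2$ in $L^1(0,T)$.

Letting $h\searrow0$ in $e_h(t)-e_h(0)=\int_0^te_h'$, we conclude that
\begin{equation}\label{EEint}
 \E(u(t))+\int_0^t\|w\|_{\X s}^2\dd\tau=\E(u_0)\qquad\text{for every }t\ge0.
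\end{equation}
This proves the absolute continuity of the energy and \eqref{EE}.

It follows that
$\frac12\|u\|_{\X\sigma}^2+\frac1p\|u\|_p^p=e+\frac\lambda2\|u\|^2$ is continuous
in time. The two terms on the left are lower semicontinuous, so each of them is
continuous. Together with the weak continuity of $u$, this gives
$u\in C([0,T];\Es)$.

\subsection{The bound on $\beta(u)$}
For $j\in\mathbb N$ let $g_j(a)=\min\{|a|^{p-1},j|a|\}\sign a$. This function is
nondecreasing and Lipschitz, and it vanishes at $0$. Fix a time at which
\eqref{weak} holds. By the double integral in \eqref{form}, $g_j(u)\in\Es$ and
$\langle\A\sigma u,g_j(u)\rangle\ge0$. Testing the second equation with $g_j(u)$,
we find
\[
 \|g_j(u)\|^2\le\int_\Omega\beta(u)g_j(u)\dd x\le(w+\lambda u,g_j(u)).
\]
Thus $\|g_j(u)\|\le\|w+\lambda u\|$. As $|g_j|\nearrow|\beta|$, monotone
convergence gives \eqref{beta}, and hence $\beta(u)\in L^2(0,T;H_0)$.
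Theorem~\ref{T:eu} is proved.\qed

\section{Singular limits}\label{S:lim}

Below, $C$ denotes constants independent of $k$. Apply Lemma~\ref{L:ineq} with
$M=0$, $\sigma=r$ and $s=\frac12$, and use $H_0\hookrightarrow\X{1/2}'$. This
gives a constant $C_\Omega$ such that
\begin{equation}\label{eig}
 \lambda_1(r)\ge1-C_\Omega\,r\qquad\text{for all } r\in(0,1).
\end{equation}

\subsection{Proof of Theorem~\ref{T:pm}}
Let $\q_k(v)=\|v\|_{\X{\sigma_k}}^2-\mu_k\|v\|^2$ and $K=K(0,\Omega)$. For
$v\in\X{\sigma_k}$ and $\varphi\in C_c^\infty(\Omega)$ we have
\begin{equation}\label{qk}
 \q_k(v)\ge-K\sigma_k\|v\|_*^2,\qquad
 \q_k(\varphi)\le C\sigma_k\|\varphi\|_{H^1}^2.
\end{equation}
The first bound is Lemma~\ref{L:ineq} if $\mu_k=1$, and is trivial if
$\mu_k=\lambda_1(\sigma_k)$. The second follows from \eqref{eig} and
$|\xi|^{2\sigma}\le1+\sigma|\xi|^2$.

By the first bound, \eqref{tan} holds for $\E_k$ with $K\sigma_k$ in place of
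$\Lambda$, and therefore so does \eqref{contr}. Comparison with the zero solution
gives $\|u_k(t)\|_*\le C$ on $[0,T]$. Then \eqref{EEint} and \eqref{qk} give
\[
 \int_0^t\|w_k\|_{\X s}^2\dd\tau+\frac1p\|u_k(t)\|_p^p
 \le\E_k(u_{0,k})+\frac{K\sigma_k}2\|u_k(t)\|_*^2\le C.
\]
Thus $u_k$ is bounded in $W^{1,2}(0,T;\X s')$, and hence equicontinuous in
$\X s'$. By \eqref{rellich} and the assumption on $p$, the dense embedding
$\X s\hookrightarrow L^{p'}(\Omega)$ is compact. Its adjoint
$L^p(\Omega)\hookrightarrow\X s'$ is therefore compact and injective. Weak
compactness and the Arzel\`a-Ascoli theorem now give all the stated convergences,
except the strong one in $L^p(Q)$, where $Q=\Omega\times(0,T)$. They also give
$u(0)=u_0$ and $u'+\A sw=0$. Being bounded in $L^p(\Omega)$ and continuous in
$\X s'$, the limit $u$ lies in $C_w([0,T];L^p(\Omega))$.

Let $\varphi\in C_c^\infty(Q)$. Use \eqref{tan} for $\E_k$ with $v=u_k(t)$ and
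$z=\varphi(t)$, and then \eqref{qk}. For a.e.\ $t$,
\[
 \tfrac1p\|u_k\|_p^p\le\tfrac1p\|\varphi\|_p^p+(w_k,u_k-\varphi)
 +C_\varphi\,\sigma_k.
\]
Integrate in time. Since $u_k\to u$ in $C([0,T];\X s')$ and $w_k\wto w$ in
$L^2(0,T;\X s)$,
\begin{equation}\label{min}
 \frac1p\int_Q|u|^p\le\limsup_{k\to\infty}\frac1p\int_Q|u_k|^p
 \le\frac1p\int_Q|\varphi|^p+\int_Qw\,(u-\varphi).
\end{equation}
As $w\in L^2(0,T;L^{p'}(\Omega))$, this extends by density to all
$\varphi\in L^{\max\{2,p\}}(0,T;L^p(\Omega))$. The choice $\varphi=u$ shows that
$u_k\to u$ strongly in $L^p(Q)$. It also shows that the right-hand side of
\eqref{min} is minimal at $\varphi=u$. Its first variation there must vanish,
which means that $w=\beta(u)$.\qed

\subsection{Proof of Theorem~\ref{T:ac}}
We may assume that $2s_k\le\sigma$ and, by \eqref{eig}, that
$\lambda_1(s_k)\ge\frac12$. By \eqref{EEint}, \eqref{contr} and \eqref{coer},
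every weak solution satisfies the bound \eqref{est}, and $\Lambda$ does not
depend on $s$. Hence
\[
 \sup_{[0,T]}\|u_k\|_{\Es}\le C,\qquad
 \frac12\int_0^T\|w_k\|^2\dd t\le\int_0^T\|w_k\|_{\X{s_k}}^2\dd t\le C.
\]
Since
$\|v\|_{\X{s_k}}^2\le\|v\|^2+\|v\|_{\X\sigma}^2\le C\|v\|_{\X\sigma}^2$, the
derivatives $u_k'=-\A{s_k}w_k$ are bounded in $L^2(0,T;\X\sigma')$, and so in
$L^2(0,T;\Es')$. In particular,
\[
 \|u_k(t)-u_k(\tau)\|^2
 \le\|u_k(t)-u_k(\tau)\|_{\X\sigma}\|u_k(t)-u_k(\tau)\|_{\X\sigma'}
 \le C|t-\tau|^{1/2}.
\]
Weak compactness, \eqref{rellich} and the Arzel\`a-Ascoli theorem give the stated
convergences of $u_k$ and $w_k$, with $u(0)=u_0$. Lemma~\ref{L:weak}, used with
any fixed $s$, shows that $u\in C_w([0,T];\Es)$ and that
$\E'(u_k(t))\wto\E'(u(t))$ for each $t$. Since $w_k=\E'(u_k)$, dominated
convergence gives $w=\E'(u)$.

Finally, for $v\in\Es$, \eqref{form} yields
\[
 |\langle\A{s_k}w_k,v\rangle-(w_k,v)|
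 \le\|w_k\|\,\big\|(|\xi|^{2s_k}-1)\hat v\big\|_{L^2(\RN)}.
\]
The last factor tends to $0$ by dominated convergence, with majorant
$(1+|\xi|^\sigma)|\hat v|$. So the bounded sequence $\A{s_k}w_k$ converges weakly
to $w$ in $L^2(0,T;\Es')$, and $u'+w=0$.\qed

\end{document}
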